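\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\udimh}{\overline{dim}_H}
\DeclareMathOperator{\udimp}{\overline{dim}_P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Gaps and shrinking targets]{Gaps, Hausdorff dimension and shrinking targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Persson's theorem on the large intersection
  property and the Hausdorff dimension of the set of points that are
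  well approximated by a typical orbit. Potentials and energies are
  replaced by one sequence of nested cubes and one use of the
  Cauchy--Schwarz inequality. The theorem is obtained under weaker
  assumptions, and with the upper packing dimension of the measure in
  place of a larger number defined by its coarse spectrum.

  The same argument gives the basic properties of Persson's classes
  $\mathscr{G}_\mu^\theta$, the result on Benedicks--Carleson quadratic
  maps, and the dimension formula of J\"arvenp\"a\"a, J\"arvenp\"a\"a,
  Myllyoja and Stenflo for random covers.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1, x_2, \ldots$ be random points of $\mathbb{R}^d$, each with
distribution $\mu$, and let $\alpha > 0$. This paper is about the size of
\[
E_\alpha = \limsup_k B(x_k, k^{-\alpha}),
\]
where the balls are open. Two cases have been much studied. In the
first, the points are independent; see Fan and Wu \cite{fanwu} and
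Ekstr\"om and Persson \cite{ekstrompersson}. In the second,
$x_k = T^k(x)$ for a map $T$ that preserves $\mu$, so that $E_\alpha$
consists of the centres of those shrinking targets that the orbit of $x$
hits infinitely often. Expanding interval maps were treated by Fan,
Schmeling and Troubetzkoy \cite{fst}, Liao and Seuret \cite{liaoseuret},
and Persson and Rams \cite{perssonrams}.

Persson \cite{persson} handled both cases for general measures. He
extended Falconer's classes of sets with large intersections
\cite{falconer} to classes $\mathscr{G}_\mu^\theta$ adapted to $\mu$. His
main theorem \cite[Theorem~2.9]{persson} says that, for interval maps
with summable decay of correlations, $E_\alpha$ almost surely belongs to
such a class, and it bounds the dimension of countable intersections of
these sets. The proof develops a theory of inhomogeneous potentials, and
then estimates the energies of random measures built on a carefully
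thinned part of $\mu$.

More is now known about the dimension of a single set $E_\alpha$. For
independent points, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and
Stenflo \cite{jjms} showed that it is $1/\alpha$ when
$1/\alpha \leq \udimh \mu$, again by estimating energies of random
measures. J\"arvenp\"a\"a, Myllyoja and Seuret \cite{jms} went beyond
this range through a study of hitting probabilities. Daviaud
\cite{daviaud} obtained the value $1/\alpha$ for orbits, when the mixing
is summable and $\mu$ is exact-dimensional, and when the mixing is
super-polynomial.

We shall prove Persson's theorem without constructing any measure on
$E_\alpha$ or on the balls that define it. Instead we take a cheap
collection of cubes and find a point of $E_\alpha$ that it fails to
cover. The probabilistic content of the proof is the following
observation.

\begin{lemma} \label{lem:cs}
  Let $\mathscr{C}$ be a finite collection of Borel sets and let $\sigma$
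  be a random probability measure with expectation $\mu$. Let $\Gamma$ be
  the maximum of $|\sigma(A) - \mu(A)|$ over all unions $A$ of at most
  $m$ disjoint members of $\mathscr{C}$. Then
  \[
  \E \Gamma^2 \leq m \sum_{C \in \mathscr{C}} \Var \sigma(C).
  \]
\end{lemma}

\begin{proof}
  By the Cauchy--Schwarz inequality, every such $A$ satisfies
  $|\sigma(A) - \mu(A)|^2 \leq m \sum_{C \in \mathscr{C}}
  |\sigma(C) - \mu(C)|^2$. The right side does not depend on $A$.
\end{proof}

For the empirical measure of $N$ points, the lemma says that the points
cannot hide in $N^{1-\varepsilon}$ dyadic cubes, even if the cubes are
chosen after the points. A cheap collection has only that many large
cubes. So some $x_k$ avoids them, and its ball contains a piece of the
uncovered set. Repeating this inside that piece leads to the desired
point.

The last step is the proof of Baire's theorem. Baire category is a
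familiar tool for hitting problems for limsup-sets, see Khoshnevisan,
Peres and Xiao \cite{kpx}. The sets that we hit are dyadic relatives of
the Beurling--Carleson sets \cite{carleson}. Eriksson-Bique
\cite{erikssonbique} and He \cite{he} have given other ways to pass from
the Hausdorff content of open sets to that of a limsup-set, and covers of
almost all of a set are central in \cite{daviaudubiquity}. The device of
restricting $\mu$ to a set on which it satisfies a Frostman bound is
taken from \cite{persson}.

The results are stated in Section~\ref{sec:results}. The proof of the
main one, Theorem~\ref{the:main}, consists of Lemmata~\ref{lem:cs},
\ref{lem:cubes} and \ref{lem:nested} and Section~\ref{sec:mainproof}.
Persson's theorem is deduced from it in Section~\ref{sec:appproofs}.
Section~\ref{sec:classproofs} also reproves the general results of
\cite{persson} about the classes $\mathscr{G}_\mu^\theta$. The only
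non-classical results that we quote concern the invariant measures of the
particular maps in the applications.

\section{Definitions and main results} \label{sec:results}

\subsection{The classes $\boldsymbol{\mathscr{G}_\nu^\theta}$}

Fix a translate of the usual grid of half-open dyadic cubes in
$\mathbb{R}^d$. The word \emph{cube} refers to this grid. The cubes of
side $2^{-n}$, $n \in \mathbb{Z}$, are of \emph{generation} $n$ and form
the collection $\mathscr{D}_n$. We write $D_n(y)$ for the one that
contains $y$, and $|D|$ for the diameter of $D$.

As in \cite{persson}, the measures $\mu$ and $\nu$ are always locally
finite Borel measures that vanish on the boundaries of cubes. For a given
measure this is arranged by translating the grid. For $0 < \eta \leq 1$,
let
\[
\mathscr{M}_\nu^\eta (E) = \inf \sum_j \nu(D_j)^\eta,
\]
the infimum being over finite or countable covers of $E$ by cubes. We
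often use the inequality $(\sum a_j)^\eta \leq \sum a_j^\eta$. It shows in
particular that $\mathscr{M}_\nu^\eta(Q) = \nu(Q)^\eta$ for a cube $Q$.

For $0 < \theta \leq 1$, Persson's class $\mathscr{G}_\nu^\theta$ consists
of the $G_\delta$-sets $E$ such that
$\mathscr{M}_\nu^\eta(E \cap Q) = \nu(Q)^\eta$ for all cubes $Q$ and all
$0 < \eta < \theta$. We shall describe it in the following terms.

\begin{definition}
  Let $F$ be a Borel subset of a cube $Q$. A \emph{gap} of $F$ is a
  maximal subcube $C$ of $Q$ with $\nu(F \cap C) = 0$. We call $F$ a
  \emph{$(\nu,\eta)$-test set in $Q$} if
  \[
  \nu(F) > 0 \qquad \text{and} \qquad
  \sum_{C \text{ gap of } F} \nu(C)^\eta < \infty .
  \]
  An open set $U$ is \emph{$(\nu,\eta)$-unavoidable} if
  $\nu(F \cap U) > 0$ for every $(\nu,\eta)$-test set $F$ in every cube.
\end{definition}

\begin{theorem} \label{the:criterion}
  Let $U_1, U_2, \ldots$ be open. Then
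  $\bigcap_n U_n \in \mathscr{G}_\nu^\theta$ if and only if each $U_n$ is
  $(\nu,\eta)$-unavoidable for all $0 < \eta < \theta$.
\end{theorem}

The next theorem collects Theorems~2.4 and 2.3, Lemma~2.7 and Theorem~2.5
of \cite{persson}. It is not needed for Theorem~\ref{the:main}. We write
$D(x,y)$ for the smallest cube containing $x \neq y$, or $\mathbb{R}^d$ if
there is none, and $D(x,x) = \emptyset$. The coarse spectrum $G_\nu$ is
defined in Section~\ref{sec:further}.

\begin{theorem} \label{the:classes}
  Let $0 < \theta \leq 1$ and let $E_1, E_2, \ldots$ be open sets.
  \begin{enumerate}
  \item[(a)] $\mathscr{G}_\nu^\theta$ is closed under countable
    intersections.
  \item[(b)] Suppose that for each $0 < \eta < \theta$ there is $c > 0$
    with $\liminf_n \mathscr{M}_\nu^\eta(E_n \cap Q) \geq c\,\nu(Q)^\eta$
    for all cubes $Q$. Then $\limsup_n E_n \in \mathscr{G}_\nu^\theta$.
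  \item[(c)] Suppose that $\nu_n \to \nu$ weakly, that
    $\supp \nu_n \subset E_n$, and that for each $0 < \eta < \theta$,
    \[
    c_\eta = \sup_n \iint \nu(D(x,y))^{-\eta} \, \mathrm{d}\nu_n(x)
    \mathrm{d}\nu_n(y) < \infty .
    \]
    Then $\limsup_n E_n \in \mathscr{G}_\nu^\theta$.
  \item[(d)] Suppose that $t > 0$ and $\nu(D) \leq 2^{-tn}$ for all
    $D \in \mathscr{D}_n$ and all large $n$. Let $s_0 = t$, or let
    $s_0 > t$ satisfy $\inf_{u \in [t,s_0]} (\theta u - G_\nu(u)) > 0$.
    Then $\dimh (E \cap Q) \geq \theta s_0$ for every
    $E \in \mathscr{G}_\nu^\theta$ and every cube $Q$ with $\nu(Q) > 0$.
  \end{enumerate}
\end{theorem}

\subsection{Limsup-sets of weakly dependent points}

Let $\mu$ be a probability measure and let $x_1, x_2, \ldots$ be random
points, each with distribution $\mu$. Put
$Z_N(A) = \#\{\, k \leq N : x_k \in A \,\}$. Our only assumption on the
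joint distribution is that, for some constant $K$,
\begin{equation} \label{eq:variance}
  \sum_{D \in \mathscr{D}_n} \Var Z_N(D) \leq K n N,
  \qquad n, N \geq 1 .
\end{equation}
The upper Hausdorff and packing dimensions $\udimh \mu$ and $\udimp \mu$
are recalled in Section~\ref{sec:further}.

\begin{theorem} \label{the:main}
  Assume \eqref{eq:variance}, and let $\theta \in (0,1]$ satisfy
  $\alpha \theta \udimp \mu \leq 1$. There is an event $\Omega_0$ of
  probability one such that $E_\alpha(\omega) \in \mathscr{G}_\mu^\theta$
  for all $\omega \in \Omega_0$, and
  \[
  \theta \udimh \mu \leq \dimh \bigcap_i E_\alpha(\omega_i)
  \leq \frac{1}{\alpha}
  \]
  for any finite or countable sequence $\omega_1, \omega_2, \ldots$ in
  $\Omega_0$.
\end{theorem}

A small change in the proof removes the packing dimension, at the price
of a stronger assumption.

\begin{theorem} \label{the:sharp}
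  Assume that
  \begin{equation} \label{eq:variance2}
    \sum_{D \in \mathscr{D}_j} \Var Z_N(D \cap H) \leq K n N
  \end{equation}
  whenever $N \geq 1$, $1 \leq j \leq n$ and $H$ is a union of cubes from
  $\mathscr{D}_n$. Then the conclusions of Theorem~\ref{the:main} hold
  for every $\theta \in (0,1]$ with $\alpha \theta \udimh \mu \leq 1$. In
  particular, the intersections have dimension $1/\alpha$ if
  $1/\alpha \leq \udimh \mu$.
\end{theorem}

\subsection{Applications}

The results of \cite{persson} are expressed through the number
\[
s = \lim_{\varepsilon \to 0^+} \sup \{\, t : G_\mu(t) \geq t - \varepsilon \,\},
\]
which we assume to be finite whenever it occurs. By
Lemma~\ref{lem:packing} below, $\udimp \mu \leq s$.

\subsubsection{Random limsup-sets}

Independent points satisfy $\Var Z_N(A) \leq N \mu(A)$, hence both
\eqref{eq:variance} and \eqref{eq:variance2}. So Theorem~\ref{the:main}
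contains the following result, which is \cite[Theorem~2.8]{persson}.

\begin{corollary} \label{cor:random}
  If the points are independent and $1/\alpha \leq s$, then almost surely
  $E_\alpha \in \mathscr{G}_\mu^{1/(\alpha s)}$ and
  $\dimh E_\alpha \geq \udimh \mu / (\alpha s)$.
\end{corollary}

In the same way, Theorem~\ref{the:sharp} contains
\cite[Theorem~2.3]{jjms} and extends it to countable intersections.

\subsubsection{Dynamical Diophantine approximation}

Let $I$ be a compact interval and let $T \colon I \to I$ preserve a
probability measure $\mu$. Write $\lVert g \rVert_1$ for the norm of
$L^1(\mu)$, put $\lVert g \rVert = \lVert g \rVert_1 + \var g$, and let
\[
c_k(f,g) = \int f \circ T^k \cdot g \, \mathrm{d}\mu
- \int f \, \mathrm{d}\mu \int g \, \mathrm{d}\mu .
\]
Following \cite{persson}, we here use closed balls and put
\[
\overline{E}_\alpha(x) = \{\, y : |T^k(x) - y| \leq k^{-\alpha}
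\text{ for infinitely many } k \,\}.
\]
The next statement is \cite[Theorem~2.9]{persson}, except that we ask only
that $\mu$ has no atoms, rather than a power bound for the measure of
intervals.

\begin{corollary} \label{cor:shrinking}
  Suppose that $\mu$ is non-atomic and that, for $f$ and $g$ of bounded
  variation,
  \begin{equation} \label{eq:summable}
    |c_k(f,g)| \leq p(k) \lVert f \rVert_1 \lVert g \rVert,
    \qquad \text{where } \sum_{k=0}^\infty p(k) < \infty .
  \end{equation}
  Let $1/\alpha \leq s$. There is a set $X \subset I$ of full measure such
  that $\overline{E}_\alpha(x) \in \mathscr{G}_\mu^{1/(\alpha s)}$ for all
  $x \in X$, and
  \[
  \frac{1}{\alpha} \frac{\udimh \mu}{s} \leq
  \dimh \bigcap_i \overline{E}_\alpha(z_i) \leq \frac{1}{\alpha}
  \]
  for any finite or countable sequence $z_1, z_2, \ldots$ in $X$.
\end{corollary}

\subsubsection{The quadratic family}

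Let $T_a(x) = 1 - a x^2$ on $[-1,1]$. Fix a sufficiently small
$\kappa > 0$, and let $\Delta$ be the set of $a \in [0,2]$ with
$|T_a^n(0)| \geq e^{-\kappa n}$ and $|(T_a^n)'(T_a(0))| \geq 1.9^n$ for all
$n \geq 1$. These are the parameters of Benedicks and Carleson \cite{bc}.

\begin{corollary} \label{cor:quadratic}
  Let $a \in \Delta$ and $\alpha \geq 1$. There is a set $X$ of full
  Lebesgue measure in $[1-a,1]$ such that
  $\dimh \bigcap_i \overline{E}_\alpha(z_i) = 1/\alpha$ for any finite or
  countable sequence $z_1, z_2, \ldots$ in $X$.
\end{corollary}

This is \cite[Corollary~2.10]{persson}. There it is derived from
\eqref{eq:summable}, which is stronger than the decay of correlations
stated by Young \cite{young}. For our proof, Young's statement suffices.

\subsubsection{Piecewise expanding maps}

\begin{corollary} \label{cor:exponential}
  Suppose that there are $c > 0$ and $\tau \in (0,1)$ such that, for $f$
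  and $g$ of bounded variation,
  \begin{equation} \label{eq:exponential}
    |c_k(f,g)| \leq c \tau^k \lVert f \rVert \lVert g \rVert .
  \end{equation}
  If $1/\alpha \leq \udimh \mu$, then there is a set $X$ of full measure
  such that $\dimh \bigcap_i \overline{E}_\alpha(z_i) = 1/\alpha$ for any
  finite or countable sequence $z_1, z_2, \ldots$ in $X$.
\end{corollary}

The Gibbs measures of piecewise expanding maps considered in
\cite[Corollary~2.11]{persson} satisfy \eqref{eq:exponential}, by
\cite[Theorem~3.1]{lsv}. That corollary therefore holds without its
assumption $\dimh \mu = s$. For a single orbit, compare \cite{daviaud}.

\section{Further definitions} \label{sec:further}

\subsection{Dimensions of measures}

Let $\underline{d}_\mu(y)$ and $\overline{d}_\mu(y)$ be the lower and upper
limits of $\log \mu(B(y,r)) / \log r$ as $r \to 0$. They may be computed
along $r = 2^{-n}$. We put
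\[
\udimh \mu = \esssup_\mu \underline{d}_\mu, \qquad
\udimp \mu = \esssup_\mu \overline{d}_\mu .
\]
A standard argument lets us pass from balls to cubes.

\begin{lemma} \label{lem:cubes}
  Let $\nu$ be the restriction of a probability measure $\mu$ to a Borel
  set. For $\nu$-almost every $y$, the inequality
  $\nu(D_n(y)) \geq 2^{-\gamma n}$ holds for all large $n$ if
  $\gamma > \udimp \mu$, and for infinitely many $n$ if
  $\gamma > \udimh \mu$.
\end{lemma}

\begin{proof}
  Let $3D$ be the union of $D$ and its neighbours of the same generation.
  The cubes $D \in \mathscr{D}_n$ with $\nu(D) < n^{-2} \mu(3D)$ have total
  $\nu$-measure at most $3^d n^{-2}$. By the Borel--Cantelli lemma,
  $\nu$-almost every $y$ satisfies
  $\nu(D_n(y)) \geq n^{-2} \mu(B(y,2^{-n}))$ for all large $n$. Both claims
  follow.
\end{proof}

\subsection{The coarse spectrum}

This subsection serves only to compare our statements with those of
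\cite{persson}, whose counting argument we follow. Call the sets
$r(k + [0,1)^d)$, $k \in \mathbb{Z}^d$, \emph{$r$-boxes}. Let
$N(t,\delta,r)$ be the number of $r$-boxes $S$ with
$r^{t+\delta} \leq \mu(S) < r^{t-\delta}$, and put
\[
G_\mu(t) = \lim_{\delta \to 0} \limsup_{r \to 0}
\frac{\log N(t,\delta,r)}{-\log r}.
\]

\begin{lemma} \label{lem:count}
  Let $0 < \eta \leq 1$, and suppose that $G_\mu(t) < \eta t$ on a compact
  interval $J$. There is a neighbourhood $J'$ of $J$ such that the sum of
  $\mu(S)^\eta$, over the $2^{-n}$-boxes with
  $-\frac{1}{n} \log_2 \mu(S) \in J'$, tends to zero exponentially fast as
  $n \to \infty$.
\end{lemma}

\begin{proof}
  For $t \in J$ there is $\delta > 0$ with
  $N(t,\delta,2^{-n}) \leq 2^{n\eta(t - 2\delta)}$ for large $n$. The boxes
  counted here contribute at most $2^{-n\eta\delta}$ to the sum. Let $J'$
  be a finite union of such intervals $(t-\delta,t+\delta)$ that covers $J$.
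\end{proof}

\begin{lemma} \label{lem:packing}
  For a probability measure $\mu$ we have $\udimp \mu \leq s$.
\end{lemma}

\begin{proof}
  Let $\gamma > \max\{s,0\}$, so that $G_\mu(t) < t$ for $t \geq \gamma$.
  Apply Lemma~\ref{lem:count} with $\eta = 1$ and
  $J = [\gamma, \gamma + d + 1]$. The $2^{-n}$-boxes that meet a given ball
  and have measure below $2^{-n(\gamma+d+1)}$ have total measure
  $O(2^{-n})$. By the Borel--Cantelli lemma, for almost every $y$ and all
  large $n$ the $2^{-n}$-box containing $y$ has measure greater than
  $2^{-\gamma n}$. Hence $\overline{d}_\mu(y) \leq \gamma$.
\end{proof}

\section{Proofs of properties of the classes $\mathscr{G}_\nu^\theta$}
\label{sec:classproofs}

Two remarks will be used throughout. First, the gaps of $F \subset Q$ are
disjoint, and every subcube $P$ of $Q$ with $\nu(F \cap P) = 0$ lies in a
gap. Second, if $F$ is a test set in $Q$ and $P$ is a subcube with
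$\nu(F \cap P) > 0$, then $F \cap P$ is a test set in $P$, because its gaps
are gaps of $F$.

\begin{lemma} \label{lem:nested}
  If $U_1, U_2, \ldots$ are $(\nu,\eta)$-unavoidable open sets, then
  $\mathscr{M}_\nu^\eta (Q \cap \bigcap_n U_n) = \nu(Q)^\eta$ for every
  cube $Q$.
\end{lemma}

\begin{proof}
  Take cubes $D_j$ with $\sum_j \nu(D_j)^\eta < \nu(Q)^\eta$. We must find
  a point of $Q \cap \bigcap_n U_n$ outside all of them. No $D_j$ contains
  $Q$, so we may assume that they all lie in $Q$.

  Put $F = Q \setminus \bigcup_j D_j$. Then $\nu(F) > 0$. Each $D_j$ lies
  in a gap of $F$, so each gap $C$ is covered, up to a null set, by the
  $D_j$ that it contains. Thus
  $\nu(C)^\eta \leq \sum_{D_j \subset C} \nu(D_j)^\eta$, and $F$ is a test
  set in $Q$.

  Let $P_0 = Q$, and suppose that $P_{n-1}$ is a subcube with
  $\nu(F \cap P_{n-1}) > 0$. Since $U_n$ is unavoidable and
  $\nu(\partial P_{n-1}) = 0$, the open set
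  $U_n \cap \operatorname{int} P_{n-1}$ meets $F$ in positive measure. This
  open set is a countable union of cubes whose closures it contains. Hence
  there is a cube $P_n$ with
  \[
  \overline{P}_n \subset U_n \cap \operatorname{int} P_{n-1}
  \qquad \text{and} \qquad \nu(F \cap P_n) > 0 .
  \]
  The cubes $P_n$ shrink to a common point $y \in Q \cap \bigcap_n U_n$. If
  $y \in D_j$, then $P_n \subset D_j$ for large $n$, which is impossible
  since $P_n$ meets $F$.
\end{proof}

Nothing else from this section is needed for Theorem~\ref{the:main}.

\begin{lemma} \label{lem:converse}
  Let $U$ be open and $c > 0$. If
  $\mathscr{M}_\nu^\eta(U \cap P) \geq c\,\nu(P)^\eta$ for all cubes $P$,
  then $U$ is $(\nu,\eta)$-unavoidable.
\end{lemma}

\begin{proof}
  Suppose that $F$ is a test set in $Q$ with $\nu(F \cap U) = 0$. Each
  point of $U \cap Q$ lies in a cube contained in $U \cap Q$, so the gaps
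  cover $U \cap Q$. For large $n$, let $P$ run over the cubes of
  $\mathscr{D}_n$ with $\nu(F \cap P) > 0$. A gap that meets such a $P$ is
  strictly contained in it. Therefore
  \[
  c\,\nu(F)^\eta \leq c \sum_P \nu(P)^\eta
  \leq \sum_P \mathscr{M}_\nu^\eta(U \cap P) \leq \varepsilon_n ,
  \]
  where $\varepsilon_n$ is the sum of $\nu(C)^\eta$ over the gaps of
  generation greater than $n$. As $\varepsilon_n \to 0$, this contradicts
  $\nu(F) > 0$.
\end{proof}

Lemmata~\ref{lem:nested} and \ref{lem:converse} are the two directions of
Theorem~\ref{the:criterion}.

\begin{proof}[Proof of Theorem~\ref{the:classes}]
  Part (a) is immediate from Theorem~\ref{the:criterion}. For (b) and (c)
  it is enough to show that each set $U = \bigcup_{n \geq l} E_n$ is
  unavoidable. In case (b) this is Lemma~\ref{lem:converse}.

  In case (c), suppose that $F$ is a test set in $Q$ with
  $\nu(F \cap U) = 0$. As above, the gaps cover $U \cap Q$. Let $A_m$ be
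  the union of the gaps of generation at most $m$, and let $C$ run over
  the other gaps. Since $D(x,y) \subset C$ for $x,y \in C$, we have
  $\sum_C \nu_n(C)^2 \nu(C)^{-\eta} \leq c_\eta$. (Gaps with $\nu(C) = 0$
  have $\nu_n(C) = 0$ and are omitted.) For $n \geq l$, the
  Cauchy--Schwarz inequality, used as in
  \cite[Section~4]{kleptsynquintino}, gives
  \[
  \nu_n(Q \setminus A_m) \leq \sum_C \nu_n(C)
  \leq (c_\eta \varepsilon_m)^{1/2},
  \]
  with $\varepsilon_m$ as in the previous proof. The set
  $Q \setminus A_m$ is a finite union of cubes, so we may let
  $n \to \infty$ and obtain
  $\nu(F) \leq \nu(Q \setminus A_m) \leq (c_\eta \varepsilon_m)^{1/2}$.
  Letting $m \to \infty$ gives a contradiction.

  For (d) we argue as in \cite{persson}. Call $D \in \mathscr{D}_n$ heavy
  if $\nu(D) > 2^{-s_0 n}$. If $s_0 = t$, no small cube is heavy.
  Otherwise, take $\eta < \theta$ so close to $\theta$ that
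  $G_\nu(u) < \eta u$ on $[t,s_0]$. A small heavy cube $D$ meets a
  $2^{-n}$-box $S$ with $2^{-d} \nu(D) \leq \nu(S) \leq 2^{d - tn}$, and
  each box meets at most $2^d$ cubes of $\mathscr{D}_n$. By
  Lemma~\ref{lem:count}, the sum of $\nu(D)^\eta$ over heavy cubes of
  generation at least $L$ tends to zero as $L \to \infty$. So in both
  cases, if $L$ is large, any cover of $E \cap Q$ by distinct cubes $D_j$
  of generation at least $L$ satisfies
  \[
  \nu(Q)^\eta \leq \sum_j \nu(D_j)^\eta
  \leq \tfrac{1}{2} \nu(Q)^\eta + \sum_j |D_j|^{\eta s_0}.
  \]
  Hence $\dimh (E \cap Q) \geq \eta s_0$, and we let $\eta \to \theta$.
\end{proof}

\section{Proofs of Theorems~\ref{the:main} and \ref{the:sharp}}

\subsection{Proof of Theorem~\ref{the:main}} \label{sec:mainproof}

Fix $0 < \eta < \theta$. Since $\alpha \eta \udimp \mu < 1$, we can choose
$\gamma$, $\lambda$ and $\beta$ with
\[
\gamma > \udimp \mu \qquad \text{and} \qquad
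\eta \gamma < \lambda < \beta < 1/\alpha .
\]
Put $N_n = \lceil 2^{\beta n} \rceil$, and let $\sigma_n = Z_{N_n}/N_n$ be
the empirical measure of the first $N_n$ points.

Let $Q$ be a cube of generation at least $1$. Let $\mathscr{A}_n$ consist
of all unions of at most $2^{\lambda n}$ disjoint subcubes of $Q$ of
generation at most $n$. This is a finite collection, and it contains $Q$
when $n$ is large. For a Borel set $H \subset Q$, put
\[
\Gamma_n(H) = \max_{A \in \mathscr{A}_n}
|\sigma_n(H \cap A) - \mu(H \cap A)| .
\]
The dependence on $Q$ is suppressed.

\begin{lemma} \label{lem:discrepancy}
  For each Borel set $H \subset Q$, almost surely
  $\liminf_n \Gamma_n(H) = 0$.
\end{lemma}

\begin{proof}
  By Fatou's lemma it suffices to show that $\E \Gamma_n(H) \to 0$.
  Lemma~\ref{lem:cs} and \eqref{eq:variance} give
  \begin{equation} \label{eq:secondmoment}
    \E \Gamma_n(Q)^2 \leq 2^{\lambda n} \sum_{j=1}^n \frac{K j}{N_n}
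    \leq K n^2 2^{(\lambda - \beta) n} \to 0 .
  \end{equation}
  If $H$ is a subcube of generation at most $n$, then
  $H \cap A \in \mathscr{A}_n$ for all $A \in \mathscr{A}_n$, so
  $\Gamma_n(H) \leq \Gamma_n(Q)$. By the triangle inequality, the claim
  holds for finite unions $H'$ of subcubes. For a general $H$ we have
  \[
  \E \Gamma_n(H) \leq \E \Gamma_n(H') + 2 \mu(H \triangle H'),
  \]
  and $H'$ can be chosen to make the last term as small as we wish.
\end{proof}

\begin{lemma} \label{lem:unavoidable}
  Let $\nu$ be the restriction of $\mu$ to a Borel set. Almost surely, all
  the sets $U_l = \bigcup_{k > l} B(x_k,k^{-\alpha})$ are
  $(\nu,\eta)$-unavoidable.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:cubes}, the sets
  \[
  H_m = \{\, y : \nu(D_n(y)) \geq 2^{-\gamma n} \text{ for all } n \geq m \,\}
  \]
  together have full $\nu$-measure. Fix an outcome for which
  $\liminf_n \Gamma_n(H_m \cap Q) = 0$ for all $m$ and all cubes $Q$ of
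  generation at least $1$. These are countably many almost sure
  conditions, and they do not involve any test set.

  Fix $l$, and let $F$ be a test set in a cube $Q$. Passing to a subcube,
  we may assume that $Q$ is of generation at least $1$. Choose $m$ so that
  $H = H_m \cap Q$ satisfies $\nu(F \cap H) > 0$.

  Let $A_n$ be the union of the gaps $C$ of generation at most $n$ with
  $\nu(C) \geq 2^{-\gamma n}$. Since $\sum \nu(C)^\eta < \infty$, there are
  $O(2^{\eta \gamma n})$ of these gaps, so $A_n \in \mathscr{A}_n$ for large
  $n$. Since $\nu(F \cap A_n) = 0$ and $\nu \leq \mu$,
  \begin{equation} \label{eq:escape}
    \sigma_n(H \setminus A_n) \geq \mu(H \setminus A_n) - 2 \Gamma_n(H)
    \geq \nu(F \cap H) - 2 \Gamma_n(H).
  \end{equation}
  The right side exceeds $l / N_n$ for arbitrarily large $n$. For such an
  $n$ there is a $k$ with $l < k \leq N_n$ and $x_k \in H \setminus A_n$.

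  Consider the cube $P = D_n(x_k)$. If $n$ is large, then $P \subset Q$,
  $\nu(P) \geq 2^{-\gamma n}$, and $|P| < N_n^{-\alpha} \leq k^{-\alpha}$
  because $\alpha \beta < 1$. So $P \subset U_l$. A gap containing $P$
  would be one of those that make up $A_n$, and $x_k \notin A_n$. Hence $P$
  lies in no gap, and $\nu(F \cap U_l) \geq \nu(F \cap P) > 0$.
\end{proof}

We now finish the proof. For positive rationals $u$ and $r$, consider the
closed set
\[
Y_{u,r} = \{\, y : \mu(B(y,\rho)) \leq \rho^u \text{ for all } 0 < \rho < r \,\}.
\]
Let $\Omega_0$ be an event of probability one on which the conclusion of
Lemma~\ref{lem:unavoidable} holds for all rational $\eta \in (0,\theta)$,
for $\nu = \mu$ and for all $\nu = \mu|_{Y_{u,r}}$. It then holds for all
$\eta \in (0,\theta)$, since a test set remains one when $\eta$ increases.

Let $\omega_1, \omega_2, \ldots \in \Omega_0$ and
$E = \bigcap_i E_\alpha(\omega_i) = \bigcap_{i,l} U_l(\omega_i)$. By
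Lemma~\ref{lem:nested}, $E \in \mathscr{G}_\nu^\theta$ for each of these
measures $\nu$. Taking $\nu = \mu$ and a single outcome gives the first
claim.

Let $0 < u < \udimh \mu$ be rational. Then $\nu = \mu|_{Y_{u,r}}$ is
non-zero for some $r$. A cube $D$ that contains a point $y \in Y_{u,r}$
lies in $B(y,2|D|)$, so there is a constant $c$ with
$\nu(D) \leq c |D|^u$ for all cubes $D$. Take $Q$ with $\nu(Q) > 0$. Every
cover of $E$ by cubes satisfies
\[
c^\eta \sum_j |D_j|^{u \eta} \geq \sum_j \nu(D_j)^\eta \geq \nu(Q)^\eta > 0 ,
\]
so $\dimh E \geq u \eta$. Now let $u \to \udimh \mu$ and $\eta \to \theta$.
Finally, $\dimh E \leq 1/\alpha$ because $\sum_k k^{-\alpha t} < \infty$
for $t > 1/\alpha$. \qed

\subsection{Proof of Theorem~\ref{the:sharp}}

Only Lemma~\ref{lem:unavoidable} needs a new proof, now with
$\gamma > \udimh \mu$ in place of $\gamma > \udimp \mu$. As in \cite{jjms},
we use that almost every point is good at infinitely many scales. Let
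$H^n$ be the union of the cubes $D \in \mathscr{D}_n$ with
$\nu(D) \geq 2^{-\gamma n}$.

Apply Lemma~\ref{lem:cs} to the sets $D \cap H^n$, where $D$ runs over the
subcubes of $Q$ of generation at most $n$. By \eqref{eq:variance2}, the
bound $K n^2 2^{(\lambda-\beta)n}$ of \eqref{eq:secondmoment} holds for
$\E \Gamma_n(H^n \cap Q)^2$. Hence
$\sum_n n^4 \Gamma_n(H^n \cap Q)^2$ has finite expectation, and almost
surely $\Gamma_n(H^n \cap Q) = o(n^{-2})$ for all $Q$.

Let $F$ be a test set in $Q$. By Lemma~\ref{lem:cubes}, $\nu$-almost every
point of $F$ lies in infinitely many $H^n$. So
$\sum_n \nu(F \cap H^n) = \infty$, and $\nu(F \cap H^n) \geq n^{-2}$ for
infinitely many $n$. For such $n$, if large enough, the right side of
\eqref{eq:escape} with $H = H^n \cap Q$ is at least
$\frac{1}{2} n^{-2} > l/N_n$. The proof ends as before. \qed

\section{Proofs of the results on dynamical Diophantine approximation}
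\label{sec:appproofs}

We take $x_k = T^k(x)$ on the probability space $(I,\mu)$. For a Borel set
$A$, invariance gives
\begin{equation} \label{eq:stationary}
  \Var Z_N(A) \leq 2 N \sum_{k=0}^\infty |c_k(1_A,1_A)| .
\end{equation}
The set $\overline{E}_\alpha(x)$ contains $E_\alpha(x)$, and it too has
dimension at most $1/\alpha$. The difference between open and closed balls
therefore does not affect the dimension estimates.

\begin{proof}[Proof of Corollary~\ref{cor:shrinking}]
  For an interval $D$ we have $\lVert 1_D \rVert \leq 3$, so
  \eqref{eq:summable} gives $|c_k(1_D,1_D)| \leq 3 p(k) \mu(D)$. By
  \eqref{eq:stationary}, condition \eqref{eq:variance} holds with
  $K = 6 \sum p(k)$. By Lemma~\ref{lem:packing}, Theorem~\ref{the:main}
  applies with $\theta = 1/(\alpha s)$.

  It remains to see that $\overline{E}_\alpha(x)$ is a $G_\delta$-set. We
  show that it equals $E_\alpha(x)$ for almost every $x$. A point of the
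  difference is at distance exactly $k^{-\alpha}$ from $x_k$ for infinitely
  many $k$. If there is such a point, then for some $j$ and infinitely many
  $k > j$, the difference $x_j - x_k$ is one of the four numbers
  $b = \pm j^{-\alpha} \pm k^{-\alpha}$. Partition $I$ into intervals $J$ of
  measure less than $\varepsilon$. By \eqref{eq:summable},
  \[
  \mu \{\, x_j - x_k = b \,\} \leq
  \sum_J \mu(J - b) \bigl( \mu(J) + 3 p(k-j) \bigr)
  \leq \varepsilon + 3 p(k-j).
  \]
  Let $\varepsilon \to 0$ and apply the Borel--Cantelli lemma for each $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponential}]
  Let $1 \leq j \leq n$ and let $H$ be a union of intervals from
  $\mathscr{D}_n$. Of the functions $f_D = 1_{D \cap H}$ on $I$, where
  $D \in \mathscr{D}_j$, only $O(2^n)$ are non-zero, and each has
  $\lVert f_D \rVert = O(2^n)$. Also $|c_k(f_D,f_D)| \leq \mu(D)$. Hence
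  \[
  \sum_{k=0}^\infty \sum_{D \in \mathscr{D}_j} |c_k(f_D,f_D)|
  \leq \sum_{k=0}^\infty \min \{ 1, c' 8^n \tau^k \} = O(n).
  \]
  With \eqref{eq:stationary} this gives \eqref{eq:variance2}, and
  Theorem~\ref{the:sharp} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
  We use the following results of Young \cite[Main Theorem and
  Theorem~2]{young}. For $a \in \Delta$, the map $T_a$ has an invariant
  probability measure $\mu$ that is equivalent to Lebesgue measure on
  $[1-a,1]$. Moreover, there is $\tau < 1$ such that
  $\sup_k \tau^{-k} |c_k(f,g)| < \infty$ for all $f$ and $g$ of bounded
  variation.

  The uniform boundedness principle, applied in each variable, turns the
  last statement into \eqref{eq:exponential}. By the previous proof,
  \eqref{eq:variance} holds. Since $\mu$ is absolutely continuous,
  $\udimh \mu = \udimp \mu = 1$, and Theorem~\ref{the:main} applies with
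  $\theta = 1/\alpha$.
\end{proof}

\end{document}
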